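# Agreement schemes and the inapproximability of the NNI-distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NNI-distance of two phylogenetic trees on $n$ leaves is the least number of nearest neighbour interchanges that turn one into the other. An $O(\log n)$-approximation has been known since 1996, and it has remained open whether a constant ratio is possible. We show that it is not, assuming the conjecture of Feldman, Perkins and Vempala on planted satisfiability. Under a second hypothesis, on random equations over symmetric groups, the ratio $O(\log n)$ is optimal. Our tool is the agreement scheme, a static description of the differences between two trees. It guarantees an NNI-sequence of linear length for certain pairs of trees that are hard to tell apart from pairs at much larger distance.

## 1 Introduction

A *phylogenetic tree* represents the ancestry of a set of taxa, which label its leaves. Different genes or inference methods often yield different trees, and rearrangement operations offer a way to measure the discrepancy. The most local such operation is the *nearest neighbour interchange* (NNI), which exchanges two subtrees across an edge (Robinson, 1971). Counting these operations gives the NNI-distance.

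Li et al. (1996) approximated the NNI-distance within a factor $O(\log n)$, and DasGupta et al. (1997, 2000) proved that computing it exactly is NP-hard. They asked whether a constant ratio can be achieved or the logarithmic ratio is best possible (see also DasGupta et al., 2016). To our knowledge, the order of the ratio has not been improved, and no constant ratio greater than one has been ruled out under any assumption.

Other rearrangement distances are better understood because they have static descriptions. *Agreement forests* characterise the distances under tree bisection and reconnection and under rooted subtree prune and regraft (Allen and Steel, 2001; Bordewich and Semple, 2005). Klawitter (2019) showed that such a description is useful even when it is not exact. His agreement graphs record the pieces that two networks share. With the help of temporary shadow edges, they can be converted into rearrangement sequences at the loss of a constant factor.

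In this paper, we also turn static descriptions into sequences, for NNI. We first convert agreement forests into NNI-sequences and introduce *agreement schemes*, which chain several agreement forests (Section 3). We then show that a small scheme forces a linear NNI-distance, whereas random instances have a much larger one (Section 4). From this we deduce that **no polynomial-time algorithm approximates the NNI-distance within a constant factor, unless the planted satisfiability conjecture of Feldman et al. (2018) fails** (Section 5). We also show that a ratio $o(\log n)$ would allow us to refute very sparse random systems of equations over symmetric groups. Section 6 discusses what remains open.

Several ideas come from earlier work. Merging two copies of a sorting task in order to solve it only once goes back to Li et al. (1996) and DasGupta et al. (1997). We need to merge arbitrarily many copies at constant cost per leaf, and our method for this is inspired by transposition with block transfers (Aggarwal et al., 1987). Deriving inapproximability from random constraints follows Feige (2002). Using an estimate of complexity to distinguish pseudorandom from random objects follows Razborov and Rudich (1997) and Kabanets and Cai (2000).

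## 2 Preliminaries

Here we fix notation and state the results and the conjecture that we use. Logarithms have base two, $[n]=\{1,\dots,n\}$, and $S_m$ is the symmetric group on $[m]$.

**Phylogenetic trees.** A *(rooted binary phylogenetic) tree* on $X$ is a single leaf if $|X|=1$. Otherwise it is an unordered pair $(A,B)$ of trees whose leaf sets partition $X$. The vertices below a vertex, together with that vertex, form a *pendant subtree*, whose leaf set is a *cluster*. For $Y\subseteq X$, let $T[Y]$ be the smallest connected subgraph of $T$ containing $Y$. The *restriction* $T|Y$ arises from $T[Y]$ by suppressing the vertices with one child. Throughout, $n=|X|$.

**NNI.** An NNI replaces a pendant subtree $((A,B),C)$ by $(A,(B,C))$. The *NNI-distance* $d(T,T')$ is the length of a shortest NNI-sequence from $T$ to $T'$. Attaching an extra leaf to the root gives an isometry to the unrooted trees on $n+1$ leaves, so our results also hold for unrooted trees.

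An NNI-sequence remains valid if trees are substituted for its leaves, and it can be carried out inside a pendant subtree of a larger tree. The NNI above induces an NNI on $T|Y$ if each of $A$, $B$ and $C$ meets $Y$, and leaves $T|Y$ unchanged otherwise. Hence
$$d(T|Y,T'|Y)\le d(T,T'). \tag{1}$$

**Theorem 2.1** (Sleator et al., 1992; Li et al., 1996). *There is a constant $c_0\ge1$ such that any two trees on the same $n$ leaves have distance at most $c_0n\log n$, and at most $2^{c_0(n+k)}$ trees lie within distance $k$ of a given tree on $n$ leaves.*

A *$\gamma$-approximation* is a polynomial-time algorithm that returns a number between $d(T,T')$ and $\gamma\, d(T,T')$. It need not return a sequence.

**Lists.** A *list* $\alpha=(x_1,\dots,x_n)$ is an ordering of $X$, and a *segment* is a run of consecutive entries. The *caterpillar* of $\alpha$ is
$$C(\alpha)=(\cdots((x_1,x_2),x_3)\cdots,x_n).$$
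Each caterpillar arises from at most two lists. We write $d(\alpha,\beta)$ for $d(C(\alpha),C(\beta))$. A tree *follows* $\alpha$ if each of its clusters is a segment of $\alpha$. The first part of the next lemma is a classical fact about rotations (Culik and Wood, 1982).

**Lemma 2.2.**

*(i) If $T$ follows $\alpha$, then $d(T,C(\alpha))\le n$.*

*(ii) Let $X_1,\dots,X_q$ partition $X$, and let $\alpha_i,\beta_i$ be lists of $X_i$. Then the concatenations satisfy*
$$d(\alpha_1\cdots\alpha_q,\ \beta_1\cdots\beta_q)\le 2n+\sum_{i} d(\alpha_i,\beta_i).$$

*Proof.* For (i), draw $T$ with its leaves in the order $\alpha$. If a vertex on the leftmost path has a right child that is not a leaf, then an NNI from $(A,(B,C))$ to $((A,B),C)$ lengthens this path and keeps the leaf order. After at most $n$ such steps we reach $C(\alpha)$.

For (ii), substitute $C(\alpha_i)$ for leaf $i$ of $C(1,\dots,q)$, and then transform each $C(\alpha_i)$ into $C(\beta_i)$. The first and the last tree follow the two concatenations, so (i) applies to both. ∎

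**Planted satisfiability.** A *$k$-clause* on $N$ variables is a pair $(I,b)$, where $I$ is an ordered $k$-tuple of distinct elements of $[N]$ and $b\in\{0,1\}^k$ is a vector of signs. Under an assignment $x\in\{0,1\}^N$, its literals have the values $x_I\oplus b$.

Let $Q$ be a non-uniform distribution on $\{0,1\}^k$. Its *complexity* is the least size of a set of coordinates on which its marginal is not uniform. For $\varepsilon\in(0,1)$, put $Q^\varepsilon(u)=(1-\varepsilon)Q(u)+\varepsilon2^{-k}$. A *planted clause* for $x$ is obtained by choosing $I$ uniformly, drawing $u$ from $Q^\varepsilon$, and setting $b=x_I\oplus u$. In the *$(Q,\varepsilon)$-problem*, we receive independent clauses that are either all uniform or all planted for the same unknown $x$. We must tell which is the case with probability at least $2/3$.

**Conjecture 2.3** (Feldman et al., 2018, Section 1.2). *If $Q$ has complexity $r$ and $\varepsilon\in(0,1)$, then every randomised polynomial-time algorithm for the $(Q,\varepsilon)$-problem needs $\tilde\Omega(N^{r/2})$ clauses.*

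Feldman et al. prove the corresponding bound for statistical algorithms, and Kothari et al. (2017) prove sum-of-squares lower bounds for the related refutation problem. The noise $\varepsilon$ is there to exclude Gaussian elimination.

We let randomised algorithms draw uniform integers from any range. Coin flips simulate this with negligible error.

## 3 Agreement scheme

In this section, we develop two cheap ways to rearrange a tree and then define the structure that combines them.

**Agreement forests.** An *agreement forest* for $T$ and $T'$ with $s$ components is a partition $X_1,\dots,X_s$ of $X$ such that

- $T|X_i=T'|X_i$ for each $i$, and
- the subgraphs $T[X_i]$ are pairwise vertex-disjoint, and so are the subgraphs $T'[X_i]$.

Moving a single component may take linearly many NNIs. However, all components can be made pendant at linear total cost.

**Lemma 3.1.** *If $T$ and $T'$ have an agreement forest with $s$ components, then $d(T,T')=O(n+s\log s)$.*

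*Proof.* Call a tree *detached* if it is empty or arises from some tree by substituting a tree $T|X_i$ for each leaf. We use the convention $(A,\emptyset)=A$. For a vertex $v$ of $T$, define $K_v$ as follows. If the edge above $v$ lies in some $T[X_i]$, then $K_v$ is the restriction of $T$ to the leaves of $X_i$ below $v$. Otherwise, and also if $v$ is the root, $K_v$ is empty.

We process the vertices of $T$ from the leaves upwards. Once $v$ is processed, the leaves originally below $v$ will form a pendant subtree $(K_v,R_v)$ with $R_v$ detached. For a leaf $v$ this holds from the start.

Let $v$ have processed children $u$ and $w$. With $O(1)$ NNIs, transform
$$((K_u,R_u),(K_w,R_w))\quad\text{into}\quad((K_u,K_w),(R_u,R_w)).$$
If $K_u$ and $K_w$ are empty, then so is $K_v$, and we are done. Otherwise $v$ lies in exactly one $T[X_i]$, and $(K_u,K_w)$ is the restriction of $T$ to the leaves of $X_i$ below $v$. If $T[X_i]$ continues above $v$, this tree is $K_v$. If not, it is $T|X_i$, so the whole subtree is detached and $K_v$ is empty.

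Thus $O(n)$ NNIs turn $T$ into a detached tree, and the same holds for $T'$. The two results arise from trees on $s$ leaves by the same substitution. By Theorem 2.1, their distance is $O(s\log s)$. ∎

If two lists are concatenations of the same $s$ segments, possibly in different orders, then these segments form an agreement forest for the two caterpillars. We will use the lemma in this form. Burillo and Felipe (2025) give a related bound, also in terms of common segments, for the word metric of Thompson's group $V$.

**Transpositions.** Let $\alpha$ and $\beta$ be lists of sets $P$ and $Y$. The list $\operatorname{row}(\alpha,\beta)$ orders $P\times Y$ by the first coordinate according to $\alpha$ and breaks ties by $\beta$. The list $\operatorname{col}(\alpha,\beta)$ orders $P\times Y$ by the second coordinate according to $\beta$ and breaks ties by $\alpha$. Passing from one to the other by repeated merging would cost a logarithmic factor. The next lemma avoids it.

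**Lemma 3.2.** *We have $d(\operatorname{row}(\alpha,\beta),\operatorname{col}(\alpha,\beta))=O(|P||Y|)$.*

*Proof.* For an ordering $\pi$ of the coordinates $1,\dots,h$, let $B_\pi$ be the complete binary tree on $\{0,1\}^h$ whose vertices at depth $i-1$ split their leaves by the $i$-th coordinate of $\pi$. Let $f(h)$ be the maximum distance between two such trees. We claim that, for $h\ge5$,
$$f(h)\le 2f(h-2)+2^{h-4}f(4). \tag{2}$$

Reordering the first $h-2$ coordinates of $\pi$ does not alter the set of pendant subtrees with four leaves. Treating these as leaves, we can perform such a reordering with at most $f(h-2)$ NNIs. Reordering the last four coordinates takes at most $f(4)$ NNIs in each of the $2^{h-4}$ pendant subtrees with sixteen leaves.

Given $\pi$ and $\pi'$, choose a set $S$ of four coordinates that contains the last two of $\pi$ and the last two of $\pi'$. Starting from $\pi$, reorder the first $h-2$ coordinates so that $S$ occupies the last four places. Next, reorder these four so that the last two places agree with $\pi'$. Finally, reorder the first $h-2$ coordinates to obtain $\pi'$. This proves (2).

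For $g(h)=f(h)/2^h$, inequality (2) reads $g(h)\le g(h-2)/2+g(4)$. By induction, $g(h)\le2\max_{j\le4}g(j)$. Hence $f(h)=O(2^h)$.

Now extend $\alpha$ and $\beta$ until their lengths are powers of two, and write their positions in binary. This identifies $P\times Y$ with a subset of $\{0,1\}^h$, where $2^h\le4|P||Y|$. The other elements serve as temporary shadow leaves. Let $\pi$ list the bits of the first coordinate and then those of the second, each starting with the most significant bit. Let $\pi'$ exchange these two groups. The restrictions of $B_\pi$ and $B_{\pi'}$ to $P\times Y$ follow $\operatorname{row}(\alpha,\beta)$ and $\operatorname{col}(\alpha,\beta)$, respectively. The statement follows from (1) and Lemma 2.2(i). ∎

**Arrays.** An *array* is an $M\times L$ matrix $\tau=(\tau_{ij})$ with entries in $S_m$. Arrays are multiplied entrywise, and $\mathbf 1$ is the array of identities. Put $X=[M]\times[L]\times[m]$, so that $n=MLm$. To form the list $\lambda(\tau)$, go through the cells $(i,j)$ in lexicographic order and write
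$$(i,j,\tau_{ij}(1)),\ \dots,\ (i,j,\tau_{ij}(m)).$$
The two trees that we associate with $\tau$ are the caterpillars of $\lambda(\mathbf 1)$ and $\lambda(\tau)$. We write
$$\|\tau\|=d(\lambda(\mathbf 1),\lambda(\tau)).$$
Renaming each leaf $(i,j,a)$ as $(i,j,\sigma_{ij}(a))$ shows that $d(\lambda(\sigma),\lambda(\sigma\tau))=\|\tau\|$. Therefore
$$\|\sigma\tau\|\le\|\sigma\|+\|\tau\|. \tag{3}$$

**Agreement schemes.** An *agreement scheme* for $\tau$ of *depth* $p\ge1$ and *width* $w$ with $e$ *defects* is a factorisation
$$\tau=\sigma_1\cdots\sigma_p\,\nu$$
into arrays such that

- each *layer* $\sigma_q$ has at most $w$ distinct rows, and
- at most $e$ entries of $\nu$ differ from the identity.

Equal rows of a layer describe the same disagreement in different places. We will see that, after a transposition, they can share the components of one agreement forest. Different layers may group the rows differently, so $\tau$ itself need not have any repeated row.

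## 4 Bounds on the NNI-distance

We now compare arrays that have a small agreement scheme with random arrays. All results of this section are unconditional. We begin with the upper bound.

**Theorem 4.1.** *There is a constant $c_1$ with the following property. If $\tau$ has an agreement scheme of depth $p$ and width $w$ with $e$ defects, and $s=wLm$, then*
$$\|\tau\|\le c_1\big(p\,(n+M\log M+s\log s)+e\,m\log m\big).$$

*Proof.* By (3), we can bound each factor separately. Applying Lemma 2.2(ii) to the cells and using Theorem 2.1 gives $\|\nu\|\le 2n+c_0\,e\,m\log m$.

Let $\sigma$ be a layer. Partition $[M]$ into the classes $P_1,\dots,P_v$ of equal rows, where $v\le w$, and let $\alpha_q$ be a list of $P_q$. Let $\beta$ be the lexicographic list of $Y=[L]\times[m]$. Obtain $\beta_q$ from $\beta$ by replacing each $(j,a)$ with $(j,\sigma_{ij}(a))$, where $i\in P_q$. This does not depend on the choice of $i$. We pass from $\lambda(\mathbf 1)$ to $\lambda(\sigma)$ through the four lists
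$$
\begin{aligned}
\mu_1&=\operatorname{row}(\alpha_1,\beta)\cdots\operatorname{row}(\alpha_v,\beta),\\
\mu_2&=\operatorname{col}(\alpha_1,\beta)\cdots\operatorname{col}(\alpha_v,\beta),\\
\mu_3&=\operatorname{col}(\alpha_1,\beta_1)\cdots\operatorname{col}(\alpha_v,\beta_v),\\
\mu_4&=\operatorname{row}(\alpha_1,\beta_1)\cdots\operatorname{row}(\alpha_v,\beta_v).
\end{aligned}
$$

The lists $\lambda(\mathbf 1)$ and $\mu_1$ consist of the same $M$ segments, one on each set $\{i\}\times Y$. The same is true of $\mu_4$ and $\lambda(\sigma)$. By Lemma 3.1, both pairs have distance $O(n+M\log M)$.

By Lemmas 3.2 and 2.2(ii), both $d(\mu_1,\mu_2)$ and $d(\mu_3,\mu_4)$ are $O(n)$.

Each set $P_q\times\{y\}$ is a segment of both $\mu_2$ and $\mu_3$, and is ordered by $\alpha_q$ in both. These sets form an agreement forest with at most $s$ components. Hence $d(\mu_2,\mu_3)=O(n+s\log s)$ by Lemma 3.1.

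Adding the five distances gives $\|\sigma\|=O(n+M\log M+s\log s)$, as required. ∎

The lower bound is a counting argument.

**Lemma 4.2.** *There are constants $c_2>0$ and $m_0\ge4$ such that, for all $m\ge m_0$ and all $M$ and $L$, a uniformly random array satisfies $\|\tau\|\le c_2n\log m$ with probability at most $2^{-n}$.*

*Proof.* Let $c_2=1/(2c_0)$. There are $(m!)^{ML}\ge(m/3)^n$ arrays, and each caterpillar comes from at most two of them. By Theorem 2.1, at most $2\cdot2^{c_0n}m^{n/2}$ arrays satisfy the inequality. The probability is thus at most $2(3\cdot2^{c_0}/\sqrt m)^n$, which is at most $2^{-n}$ once $\sqrt m\ge12\cdot2^{c_0}$. ∎

Li et al. (1996) showed that a shortest sequence may have to destroy a cluster common to both trees. The two bounds show that preserving such clusters, as their approximation does, can cost the full logarithmic factor.

**Corollary 4.3.** *For infinitely many $n$, there are trees $T,T'$ with $d(T,T')=O(n)$ such that every NNI-sequence between them that preserves all common clusters has length $\Omega(n\log n)$.*

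*Proof.* By Lemma 4.2 with $M=L=1$, there is $\pi\in S_m$ with $\|\pi\|>c_2m\log m$. Let $\tau$ be the $m\times1$ array with all entries $\pi$, so that $n=m^2$. Form $T$ and $T'$ by substituting the caterpillars of the rows of $\lambda(\mathbf 1)$ and $\lambda(\tau)$, respectively, into $C(1,\dots,m)$. Theorem 4.1 with $p=w=1$ and $e=0$, together with Lemma 2.2(i), gives $d(T,T')=O(n)$.

The leaves of each row form a common cluster. An NNI on $((A,B),C)$ changes the restriction to a cluster only if that cluster meets $A$, $B$ and $C$, and hence contains all three. While the rows remain clusters, each NNI therefore changes the restriction to at most one row. Every row needs more than $c_2m\log m$ changes. ∎

## 5 Hardness of approximation

It remains to show that arrays with a small agreement scheme are hard to distinguish from random arrays. For this, we encode an equation over $S_m$ by a Boolean distribution of high complexity. The encoding uses the standard construction of resilient functions from linear codes (Chor et al., 1985).

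**Lemma 5.1.** *Let $t\ge1$ with $2^{5t}\ge m!$, and let $\ell=10t$. There are a map $\psi\colon\{0,1\}^\ell\to S_m\cup\{\bot\}$ and a number $0\le\eta<m!/2^{5t}$ with the following property. If at most $t$ coordinates of $u$ are fixed and the others are uniformly random, then $\psi(u)$ equals $\bot$ with probability $\eta$ and equals each permutation with probability $(1-\eta)/m!$.*

*Proof.* Let $A$ be a uniformly random $5t\times10t$ matrix over $\mathbb F_2$. The binary entropy of $1/10$ is below $0.47$, so at most $2^{4.7t}$ vectors in $\mathbb F_2^{10t}$ have weight at most $t$. Some nontrivial combination of the rows is such a vector with probability at most $2^{5t}2^{4.7t}2^{-10t}<1$. Fix an $A$ for which this does not happen.

The rows of $A$ remain independent after deleting at most $t$ columns. Hence $Au$ is uniform for every $u$ distributed as in the statement. Obtain $\psi$ by composing $u\mapsto Au$ with a map that gives each permutation exactly $\lfloor2^{5t}/m!\rfloor$ preimages and sends all other vectors to $\bot$. ∎

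Let $m\ge2$, $p\ge1$ and $k=(p+1)\ell$. Divide $u\in\{0,1\}^k$ into *blocks* $u_0,\dots,u_p$ of length $\ell$. Define $Q(u)=2^{-k}\varphi(u)$, where
$$
\varphi(u)=\begin{cases}
1&\text{if }\psi(u_q)=\bot\text{ for some }q,\\
m!&\text{if no block maps to }\bot\text{ and }\psi(u_0)=\psi(u_1)\cdots\psi(u_p),\\
0&\text{otherwise.}
\end{cases}
$$

**Lemma 5.2.** *The function $Q$ is a non-uniform distribution of complexity greater than $pt$.*

*Proof.* Fix all blocks except $u_q$, and fix at most $t$ coordinates of $u_q$. We claim that the average of $\varphi$ over the remaining coordinates is $1$. This is clear if another block maps to $\bot$. Otherwise exactly one value of $\psi(u_q)$ satisfies the equation, and the average is $\eta+m!\,(1-\eta)/m!=1$.

In particular, $Q$ is a distribution. A set of at most $pt$ coordinates meets some block in at most $t$ coordinates, so by the claim its marginal is uniform. Since $\varphi$ takes the value $0$, the distribution $Q$ itself is not uniform. ∎

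The reduction below uses at most $N^{3\ell}$ clauses, while the complexity of $Q$ exceeds $p\ell/10$. We can therefore fix the depth $p$ first and afterwards make the gap, which is of order $(\log m)/p$, as large as we like.

**Theorem 5.3.** *Suppose that the NNI-distance has a $\gamma$-approximation for some constant $\gamma$. Then, for every $\delta>0$, there are a distribution $Q$ of some complexity $r$ and an $\varepsilon\in(0,1)$ such that the $(Q,\varepsilon)$-problem can be solved in randomised polynomial time with at most $N^{\delta r}$ clauses and error probability $o(1)$.*

*Proof.* Let $p=\lceil30/\delta\rceil$. Choose a power of two $m\ge m_0$ with
$$c_2\log m>\gamma c_1(3p+8), \tag{4}$$
and put $\varepsilon=1/\log m$. Choose $t$ with $2^{5t}\ge p\,m!/\varepsilon$, and take $\ell$, $\psi$, $\eta$ and $Q$ as above. Then $p\eta\le\varepsilon$, and Lemma 5.2 gives $\delta r>\delta pt\ge3\ell$. All these objects are independent of $N$, which we assume to be large. Set
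$$M=N^{\ell+1},\qquad L=\lceil\log M\rceil,\qquad n=MLm.$$

Let $J=(1,\dots,\ell)$ and $V=[N]\setminus[\ell]$. A *scope* is a tuple of $p\ell$ distinct elements of $V$, divided into blocks $I_1,\dots,I_p$ of length $\ell$. Given a scope and $y\in\{0,1\}^V$, a *planted entry* is the following random element of $S_m$.

- If $\psi(y_{I_q})=\bot$ for some $q$, it is uniform.
- Otherwise, it is $\psi(y_{I_1})\cdots\psi(y_{I_p})$ with probability $1-\varepsilon$, and it is drawn uniformly with probability $\varepsilon$.

Given $M$ scopes, a *planted column* is obtained by choosing one uniform $y$ and then drawing a planted entry independently for each scope. A *null column* consists of $M$ independent uniform permutations. A *planted* or *null sample* consists of $M$ independent uniform scopes together with a column of the respective kind.

The proof has three steps. We turn clauses into samples, show that the approximation recognises $L$ planted columns on common scopes, and then reduce from $L$ columns to one.

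**(A) From clauses to samples.** Take a batch of $N^{2\ell+2}$ clauses and a guess $z\in\{0,1\}^\ell$. Choose $x'\in\{0,1\}^N$ uniformly subject to $x'_J=0$, and replace each clause $(I,b)$ by $(I,b\oplus x'_I)$. Uniform clauses stay uniform. Clauses planted for $x$ become planted for $x\oplus x'$. This assignment agrees with $x$ on $J$, and its restriction $y$ to $V$ is uniform.

Divide the variables and signs of each new clause into blocks $I_0,\dots,I_p$ and $b_0,\dots,b_p$. Keep the clause if
$$I_0=J,\qquad b_1=\dots=b_p=0,\qquad\psi(b_0\oplus z)\ne\bot.$$
For a kept clause, record the scope $(I_1,\dots,I_p)$ and the entry $\psi(b_0\oplus z)$.

Assume that the clauses are planted and that $z=x_J$. Condition on $y$ and on a tuple $I$ with $I_0=J$. The clause is kept with entry $\pi$ precisely if its vector $u$ of literal values satisfies $\psi(u_0)=\pi$ and $u_q=y_{I_q}$ for all $q\ge1$. There are $2^\ell(1-\eta)/m!$ such vectors, and $\varphi$ has the same value $\varphi_\pi$ on all of them. The probability of this event is therefore
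$$2^{-p\ell}(1-\eta)\cdot\frac{\varepsilon+(1-\varepsilon)\varphi_\pi}{m!}.$$
The fraction is the probability that a planted entry equals $\pi$. The factor before it depends on neither $I$ nor $y$. Hence, given that at least $M$ clauses are kept, the first $M$ form a planted sample. For uniform clauses and any $z$, the same calculation with $\varphi_\pi=1$ yields a null sample.

In both situations, each clause is kept independently with probability $\Omega(N^{-\ell})$. By the Chernoff bound, fewer than $M$ are kept with probability $\exp(-\Omega(N))$. In that event we output a null sample of our own.

**(B) Recognising planted arrays.** Say that an array $\tau$ is *accepted* if the approximation of $\|\tau\|$ is at most $c_2n\log m$. For $0\le j\le L$, generate an array as follows. Choose $M$ independent uniform scopes. On these scopes, draw $j$ planted columns with independent assignments, followed by $L-j$ null columns. Let $a_j$ be the probability that this array is accepted. By Lemma 4.2, we have $a_0\le2^{-n}$.

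Now let $j=L$. Denote the scope of row $i$ by $(I^i_1,\dots,I^i_p)$ and the assignment of column $c$ by $y^c$. Define the array $\sigma_q$ by giving cell $(i,c)$ the entry $\psi(y^c_{I^i_q})$, with $\bot$ replaced by the identity. Row $i$ of $\sigma_q$ is determined by the $\ell$-tuple $I^i_q$. Thus $\sigma_q$ has at most $w=N^\ell$ distinct rows.

An entry of $\tau$ differs from that of $\sigma_1\cdots\sigma_p$ with probability at most $\varepsilon+p\eta\le2\varepsilon$. By Markov's inequality, with probability at least $3/4$ the number $e$ of such entries is at most $8\varepsilon ML$. In this case, $\nu=(\sigma_1\cdots\sigma_p)^{-1}\tau$ completes an agreement scheme of depth $p$ and width $w$ with $e$ defects. Since $s=wLm=n/N$ and $n$ is polynomial in $N$, we have
$$M\log M\le n,\qquad s\log s\le n,\qquad e\,m\log m\le8n.$$
Theorem 4.1 gives $\|\tau\|\le c_1(3p+8)n$, so $\tau$ is accepted by (4). It follows that $a_L-a_0\ge1/2$.

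**(C) Deciding the problem.** We use a hybrid argument. A *trial* takes a sample, chooses $j\in[L]$ uniformly, and uses the column of the sample as column $j$ of an array. It fills the earlier columns with planted columns, drawn on the scopes of the sample with fresh assignments. It fills the later columns with null columns. The trial *succeeds* if the array is accepted.

On planted and null samples, the success probabilities are
$$a^+=\frac{a_1+\dots+a_L}{L}\qquad\text{and}\qquad a^-=\frac{a_0+\dots+a_{L-1}}{L},$$
respectively. By (B), we have $a^+-a^-\ge1/(2L)$.

For each of the $2^\ell$ guesses $z$, run $L^3$ trials, each on a sample obtained by (A) from a fresh batch. For reference, also run $L^3$ trials on null samples that we generate ourselves. Answer "planted" if and only if the success frequency for some $z$ exceeds the reference frequency by at least $1/(4L)$.

The trials are independent, both for uniform clauses and for clauses planted for any fixed $x$. By Hoeffding's inequality, each of the $2^\ell+1$ frequencies is within $1/(10L)$ of its mean except with probability $2\exp(-L/50)=o(1)$. The reference frequency has mean $a^-$. For uniform clauses, all other means are $a^-$ up to an error $\exp(-\Omega(N))$. For planted clauses, the mean for $z=x_J$ is $a^+$ up to such an error. Hence the answer is correct with probability $1-o(1)$ in both cases.

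The algorithm runs in polynomial time and reads $2^\ell L^3N^{2\ell+2}\le N^{3\ell}\le N^{\delta r}$ clauses. ∎

Taking $\delta=1/4$ gives our main result.

**Corollary 5.4.** *If Conjecture 2.3 holds, then the NNI-distance has no $\gamma$-approximation for any constant $\gamma$. This holds for rooted and for unrooted trees, even if both trees are caterpillars.*

The conclusion remains true if the exponent $r/2$ in the conjecture is weakened to any fixed positive multiple of $r$. It also covers randomised approximations that succeed with probability $2/3$. Indeed, taking the median of repeated runs reduces their error to $o(1)$, so $a_L-a_0\ge1/2$ still holds.

We next turn to the logarithmic ratio, for which $m$ has to grow. A *$p$-system* consists of $M=m\lceil\log m\rceil$ equations
$$\xi_{v(i,1)}\cdots\xi_{v(i,p)}=\tau_i\qquad(i\in[M])$$
in $m$ unknowns $\xi_1,\dots,\xi_m\in S_m$, with given right-hand sides $\tau_i\in S_m$. It is *nearly solvable* if some assignment violates at most $M/\log m$ equations. A *refutation algorithm* never rejects a nearly solvable system. Moreover, for every choice of left-hand sides, it rejects with probability $1-o(1)$ when the right-hand sides are independent and uniform.

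**Theorem 5.5.** *If the NNI-distance has a deterministic $o(\log n)$-approximation, then $p$-systems have a polynomial-time refutation algorithm for every fixed $p$.*

*Proof.* Regard the right-hand sides as an $M\times1$ array $\tau$, so that $n=m^2\lceil\log m\rceil$. For large $m$, reject if the approximation of $\|\tau\|$ exceeds $c_2n\log m$. For the finitely many other $m$, never reject. By Lemma 4.2, uniform right-hand sides are rejected with probability $1-o(1)$.

Suppose that an assignment $\xi$ violates $e\le M/\log m$ equations. Let $\sigma_q$ have the entry $\xi_{v(i,q)}$ in row $i$. These layers give an agreement scheme of depth $p$ and width $m$ with $e$ defects. Here $s=m^2$, so
$$M\log M\le n,\qquad s\log s\le2n,\qquad e\,m\log m\le n.$$
By Theorem 4.1, we have $\|\tau\|\le c_1(4p+1)n$. Since $\log n\le3\log m$, the approximation returns $o(n\log m)$, and the system is not rejected. ∎

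Thus the ratio of Li et al. is optimal up to a constant factor if, for a single $p$, refuting $p$-systems is hard. This hypothesis is an analogue over $S_m$ of the hypothesis of Feige (2002) in its form for random parity equations. We do not know it from the literature, and it has not received the scrutiny that Conjecture 2.3 has.

## 6 Concluding remarks

We have shown that many copies of a disagreement between two trees can be gathered into one agreement forest at linear NNI-cost. A bounded number of such layers already produces instances that, under the planted satisfiability conjecture, no efficient algorithm can reliably separate from instances at an arbitrarily larger multiple of their distance. Subject to that conjecture, this answers the question about a constant ratio in the negative.

Both hardness results rest on average-case assumptions, and we do not prove that approximation is NP-hard. Our only source of superlinear lower bounds is the counting argument of Lemma 4.2. A worst-case reduction would presumably need a different kind of lower bound, and Lemma 3.2 shows that matrix transposition, a natural candidate for an explicit hard instance, does not provide one. It also remains open whether the ratio $o(\log n)$ can be excluded under Conjecture 2.3 alone.
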